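\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\title{A short proof that $7$-critical graphs have\\ average degree at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Luo, Miao and Zhao proved that every edge chromatic critical graph with maximum degree $7$ has average degree at least $6$. We give a short proof that assumes only Vizing's Adjacency Lemma and the multi-fan lemma. The main new step treats vertices of degree $2$ by counting colorings.
\end{abstract}

\noindent{\bf Keywords:} edge coloring, critical graphs, Kempe chains, discharging

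\section{Introduction}

All graphs here are finite and simple. The \emph{chromatic index} $\chi'(G)$ is the least number of colors with which the edges of $G$ can be colored so that edges with a common end get different colors. A connected graph $G$ of maximum degree $\Delta$ is \emph{$\Delta$-critical} if $\chi'(G)>\Delta$ and $\chi'(G-e)\le\Delta$ for each edge $e$. Write $\overline d(G)$ for the average degree of $G$.

\begin{conjecture}[Vizing \cite{V68}]\label{conj}
If $G$ is a $\Delta$-critical graph on $n$ vertices, then $\overline d(G)\ge\Delta-1+\frac3n$.
\end{conjecture}

The cases $\Delta=3,4,5,6$ are due to Jakobsen \cite{J}, Fiorini and Wilson \cite{FW}, Kayathri \cite{K}, and Luo, Miao and Zhao \cite{LMZ}, respectively. For general $\Delta$, Woodall \cite{W} obtained the bound $\frac23(\Delta+1)$, and Cao and Chen \cite{CC1} obtained $\frac34\Delta-8$.

For $\Delta=7$, Cao, Luo, Miao and Zhao \cite{CLMZ} proved that $\overline d(G)\ge6$. Theirs is the only proof we know, and it is the one cited for this case in the recent paper \cite{CMSW}. (Further general bounds appear in the preprint \cite{Two}, whose full text we have not seen.) It rests on five new adjacency lemmas with long case analyses. It also quotes adjacency lemmas from \cite{LMZ,SZ,Z} and results on Kierstead paths, brooms, kites \cite{CCS} and forks \cite{CC2}.

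In this paper we prove the same theorem from two textbook lemmas and three lemmas proved in Section~\ref{sec:proofs}. Our discharging rules are a small variation on those of \cite{CLMZ}. The saving is in the recoloring. A count of colorings replaces kites and forks, one repeated Kempe change handles the paths on five vertices, and one lemma on fans handles all vertices of degree $4$ or $5$.

We now fix notation. From here on, $G$ is a $7$-critical graph, and a \emph{coloring} is a proper edge coloring with colors from $C=\{1,\dots,7\}$. The degree $d(v)$ and the neighborhood $N(v)$ are always taken in $G$. A \emph{$k$-vertex} is a vertex of degree $k$, and a \emph{$k$-neighbor} is a neighbor of degree $k$. A vertex is \emph{small} if its degree is at most $5$, and $\sigma(v)$ is the number of small neighbors of $v$. A $7$-vertex $v$ is \emph{free} if $\sigma(v)=0$. Let $P$ be the set of vertices that have a neighbor of degree at most $3$.

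A vertex \emph{sees} the colors on its edges and \emph{misses} the others. An \emph{$(\alpha,\beta)$-chain} is a component of the subgraph formed by the edges colored $\alpha$ or $\beta$. To \emph{switch} it is to exchange these two colors on it. We use two observations constantly: a switch changes the missing colors only at the ends of the chain, and a vertex missing $\alpha$ or $\beta$ can lie on the chain only as an end.

\section{Lemmas}

\subsection{Old lemmas}

\begin{lemma}[Vizing's Adjacency Lemma \cite{V65}]\label{val}
If $xy\in E(G)$, then $y$ has at least $8-d(x)$ neighbors of degree $7$ other than $x$.
\end{lemma}

In particular $d(x)+d(y)\ge9$, and $\sigma(y)\le d(x)-1$ if $x$ is small.

Given a coloring of $G-xy$, a \emph{multi-fan} at $x$ is a sequence $y=y_1,\dots,y_p$ of distinct neighbors of $x$ such that, for each $i\ge2$, the color of $xy_i$ is missed by some $y_j$ with $j<i$.

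\begin{lemma}[see Stiebitz, Scheide, Toft and Favrholdt \cite{SSTF}]\label{mf}
For a multi-fan $y_1,\dots,y_p$ at $x$, no two of $x,y_1,\dots,y_p$ miss a common color. If $x$ misses $\alpha$ and $y_i$ misses $\beta$, then $x$ and $y_i$ are the two ends of an $(\alpha,\beta)$-chain.
\end{lemma}

By a \emph{fan} at $x$ we mean the set $F=\{y_1,\dots,y_p\}$ given by a maximal multi-fan, for some edge $xy$ and some coloring of $G-xy$. Every neighbor of $x$ lies in a fan at $x$. By Lemma~\ref{mf} and maximality, the colors missed by vertices of $F$ are exactly those on the $|F|-1$ colored edges from $x$ to $F$. Hence $1+\sum_{z\in F}(7-d(z))=|F|-1$, that is,
\begin{equation}\label{eq:fan}
\sum_{z\in F}\bigl(d(z)-6\bigr)=2.
\end{equation}

\subsection{New lemmas}

The proofs of the next three lemmas are in Section~\ref{sec:proofs}.

\begin{lemma}\label{two}
Let $x$ be a $2$-vertex with neighbors $y,y'$, and let $r\in N(y)\setminus\{x,y'\}$. Then $r$ is free, and some neighbor of $r$ has no small neighbor.
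\end{lemma}

\begin{lemma}\label{three}
Let $xy$ be an edge satisfying one of the following:
\begin{enumerate}
\item[\rm(i)] $d(x)=2$, and $y$ is adjacent to the other neighbor $y'$ of $x$;
\item[\rm(ii)] $d(x)=3$ and $d(y)=6$;
\item[\rm(iii)] $d(x)=3$, $d(y)=7$, and $y$ has a small neighbor $z\ne x$.
\end{enumerate}
Let $r$ be a $7$-neighbor of $y$ that is not adjacent to $x$. Then
\begin{enumerate}
\item[\rm(1)] $r$ is free;
\item[\rm(2)] $N(r)\cap P\subseteq N(x)$, unless {\rm(iii)} holds with $d(z)=5$.
\end{enumerate}
\end{lemma}

An \emph{outer edge} of a fan $F$ at $x$ is an edge $zt$ in which $z$ is a $7$-vertex of $F$ and $t$ is a small vertex outside $F\cup\{x\}$.

\begin{lemma}\label{fan}
Let $F$ be a fan at a small vertex $x$, and suppose that $k=d(x)-|F|\le2$.
\begin{enumerate}
\item[\rm(1)] Any two $7$-vertices of $F$ are together incident with at most $k$ outer edges.
\item[\rm(2)] If $zt$ is an outer edge with $d(t)\le6-k$, then some fan $F'$ at $x$ has $F\cap F'=\{z\}$.
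\end{enumerate}
\end{lemma}

Parts of these statements are known. That $r$ is free when $d(x)+d(y)=9$ is due to Sanders and Zhao \cite{SZ} and Zhang \cite{Z}. The rest of cases (ii) and (iii) of Lemma~\ref{three} essentially follows from Lemmas 2.8 and 2.9 of \cite{CLMZ}, so what is new there is the proof. Lemma~\ref{fan}(1) is a variant, for whole fans, of adjacency lemmas of Woodall \cite{W} and of Luo, Miao and Zhao \cite{LMZ}. None of these results is assumed below.

\section{The average degree of 7-critical graphs}

\subsection{Main result}

\begin{theorem}[Cao, Luo, Miao and Zhao \cite{CLMZ}]\label{main}
Every $7$-critical graph has average degree at least $6$.
\end{theorem}

\begin{proof}
Give each vertex $v$ the charge $d(v)-6$, and move charge as follows.
\begin{enumerate}
\item[\bf R1] A free vertex with neighbors in $P$ divides $1$ equally among them.
\item[\bf R2] A $2$-vertex takes $2$ from each neighbor, and a $3$-vertex takes $1$ from each neighbor.
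\item[\bf R3] A $4$- or $5$-vertex takes $1/\sigma(v)$ from each $7$-neighbor $v$, except that a $5$-vertex takes $\frac37$ from a $7$-neighbor in $P$.
\item[\bf R4] A $4$-vertex takes $\frac12$ from each $5$-neighbor.
\end{enumerate}
It suffices to show that every final charge is nonnegative. This is immediate for vertices of degree $2$ or $3$, and for vertices of degree $6$ or $7$ outside $P$.

\medskip\noindent{\bf (I) Vertices in $P$.}
Let $y$ have a neighbor $x$ with $d(x)\le3$. If $d(x)=3$, $d(y)=7$ and $\sigma(y)=1$, then $y$ gives away only its own charge $1$. If $d(x)=2$ and the neighbors of $x$ are nonadjacent, then by Lemma~\ref{two} each of the other six neighbors of $y$ sends it at least $\frac16$. So $y$ ends with at least $1+1-2=0$.

Otherwise Lemma~\ref{three} applies. By Lemma~\ref{val}, $y$ has at least five $7$-neighbors. At least three of them are not adjacent to $x$, and these are free. If (iii) holds with $d(z)=5$, each of them sends $y$ at least $\frac17$, and $y$ ends with at least $1+\frac37-1-\frac37=0$. In the other cases each of them sends at least $\frac13$, while R2 and R3 leave $y$ with at least $-1$.

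\medskip\noindent{\bf (II) A $4$-vertex $x$ receives at least $2$.}
Each $7$-neighbor gives $x$ at least $\frac13$. Let $y$ be a neighbor of $x$ of least degree, and let $F$ be a fan at $x$ containing $y$. Note that if $d(y)\ge6$, then a $7$-vertex $z$ of any fan at $x$ is incident with exactly $\sigma(z)-1$ outer edges.

If $d(y)=5$, then by \eqref{eq:fan} $F$ consists of $y$ and three $7$-vertices. By Lemma~\ref{fan}(1) there are no outer edges. So $x$ receives at least $3\cdot\frac12$ by R3, and $\frac12$ by R4.

If $d(y)=6$, then $F$ contains two $7$-vertices $z_1,z_2$, and $k\le1$. By Lemma~\ref{fan}(1) we may assume that $\sigma(z_2)=1$ and $\sigma(z_1)\le2$. We are done unless $\sigma(z_1)=2$. In that case Lemma~\ref{fan}(2) gives a fan $F'$ with $F\cap F'=\{z_1\}$. It contains another $7$-vertex $u$, and $\sigma(u)\le2$ by Lemma~\ref{fan}(1) applied to $F'$. So $x$ receives at least $1+\frac12+\frac12$.

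If $d(y)=7$, we are done unless some neighbor $z$ has $\sigma(z)=3$. A fan at $x$ containing $z$ has another $7$-vertex $u$, and $\sigma(u)=1$ by Lemma~\ref{fan}(1). So $x$ receives at least $1+3\cdot\frac13$.

\medskip\noindent{\bf (III) A $5$-vertex $x$ gains at least $1$.}
Each $7$-neighbor gives $x$ at least $\frac14$. Choose $y$ and $F$ as in (II). We may assume $d(y)\le6$.

If $d(y)=4$, then $F$ consists of $y$ and four $7$-vertices, and it has no outer edges. So $x$ gains at least $4\cdot\frac12-\frac12$.

If $d(y)=5$, then by \eqref{eq:fan} $F$ has three $7$-vertices and no small vertex except $y$. Since $k\le1$, each of the three has at most three small neighbors and gives $x$ at least $\frac13$.

If $d(y)=6$, then $F$ has two $7$-vertices $z_1,z_2$, and $\sigma(z_1)+\sigma(z_2)\le4$ because $k\le2$. Together they give at least $1$, unless $\sigma(z_1)=\sigma(z_2)=2$ and one of them is in $P$. In that case Lemma~\ref{fan}(2) and \eqref{eq:fan} give $x$ a third $7$-neighbor. So $x$ gains at least $\frac37+\frac37+\frac14>1$.
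\end{proof}

\subsection{Concluding remarks}

Like the proof in \cite{CLMZ}, this one does not yield the term $\frac3n$ of Conjecture~\ref{conj}. The counting behind Lemma~\ref{two} does not depend on the number seven. It works unchanged for every $\Delta\ge4$ if ``small'' means of degree at most $\Delta-2$.

\section{An application to embedded graphs}

As observed in \cite{CLMZ}, the theorem contains the following result of \cite{SZ,SZ2,Z}.

\begin{corollary}
Every planar or projective planar graph of maximum degree $7$ has chromatic index $7$.
\end{corollary}

\begin{proof}
Otherwise it has a $7$-critical subgraph, whose average degree is less than $6$ by Euler's formula.
\end{proof}

\section{Proofs of new lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{two}}

By Lemma~\ref{val}, the vertices $y,y',r$ have degree $7$. In every coloring of $G-x$, the vertices $y$ and $y'$ miss the same single color $p$, since otherwise the coloring extends to $G$. This remains true after any switch. Hence for each $g\ne p$ the $(p,g)$-chain starting at $y$ ends at $y'$.

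Choose a coloring $\varphi$ of $G-x$ uniformly at random, so that $p$ is a random color. We claim that
\begin{equation}\label{eq:prob}
\Pr\bigl(\varphi(uv)=p\bigr)=\tfrac17\qquad\text{for every path $uvt$ in $G-x$ with $t$ small.}
\end{equation}

Condition on the colors of all edges at $t$, and let $\beta$ be the color of $vt$. Let $\mu$ be a color missed by $t$, and let $g\ne\mu$. The $(\mu,g)$-chain from $y$ to $y'$ avoids $t$, so switching it is a bijection between the colorings with $p=\mu$ and those with $p=g$. Thus $p$ is uniform on $C$.

For $\alpha\notin\{\mu,g\}$, this bijection and its inverse preserve the event $\varphi(uv)=\alpha$. Since $t$ misses two colors, for any given $\alpha$ we can take $\mu\ne\alpha$. So the six events $\{\varphi(uv)=\alpha,\ p=g\}$ with $g\ne\alpha$ are equally likely. As $uv$ never has color $\beta$,
\[
\frac17=\Pr(p=\beta)=\sum_{\alpha\ne\beta}\Pr\bigl(\varphi(uv)=\alpha,\ p=\beta\bigr)=\frac16\Pr\bigl(\varphi(uv)\ne p\bigr).
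\]
This proves \eqref{eq:prob}.

The edge $yr$ never has color $p$, so by \eqref{eq:prob} $r$ has no small neighbor. Moreover $r$ always sees $p$, so $\sum_{s\in N(r)}\Pr(\varphi(rs)=p)=1$. The term for $s=y$ is zero, so the term for some $s$ exceeds $\frac17$. This $s$ is neither $y$ nor $y'$, and hence is not adjacent to $x$. By \eqref{eq:prob} it has no other small neighbor either. \qed

\subsection{Proof of Lemma~\ref{three}}

Define a subgraph $H$, a vertex $x^*$ and, for a coloring of $H$, a set $Z$ of colors:
\[
\begin{array}{c|c|c|c}
\text{case}&H&x^*&Z\\ \hline
\text{(i)}&G-x-yy'&y'&C\\
\text{(ii)}&G-xy&x&C\\
\text{(iii)}&G-xy-yz&x&\text{the $8-d(z)$ colors missed by $z$}
\end{array}
\]
In each coloring of $H$, the vertex $y$ misses a set $L$ of two colors. Call the coloring \emph{good} if $L\cap Z\ne\emptyset$ and, in case (i), $y'$ also misses both colors of $L$. We get a good coloring by restricting a coloring of $G-x$ in case (i), or of $G-xy$ in the other cases.

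\begin{fact}\label{link}
In a good coloring, let $L=\{p,q\}$ with $q\in Z$, and let $g\notin L$. Then the $(p,g)$-chain starting at $y$ ends at $x^*$.
\end{fact}

\begin{proof}
In case (i), color $yy'$ with $q$ and use the first paragraph of the proof of Lemma~\ref{two}. In case (ii), $x$ misses five colors, none of them in $L$. In case (iii), color $yz$ with $q$. Again $x$ misses five colors, and $p$ is not among them. Neither is $q$, for otherwise $x,z$ is a multi-fan at $y$, and $y,x,z$ miss at least $1+5+2>7$ distinct colors. So in cases (ii) and (iii) $x$ misses $g$, and Lemma~\ref{mf} applies.
\end{proof}

Switching this chain is the \emph{move} $p\to g$. It produces a good coloring with $L=\{g,q\}$ and the same $Z$. If $yr$ had color $g$, it now has color $p$; otherwise its color is unchanged. The move $p\to p$ does nothing.

Fix a small vertex $t\ne x$, and let $M$ be the set of colors it misses. No move changes $M$. Call $p\to g$ \emph{safe} if $p\in M$ or $g\in M$. The chain of a safe move avoids $t$.

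\begin{fact}\label{slide}
In a good coloring, let $L=\{p,q\}$ with $q\in Z$, and let $\alpha$ be the color of $yr$. Suppose that $D\subseteq C\setminus\{q\}$ contains $p$, $\alpha$ and two colors of $M$. Then safe moves using only colors of $D$ can turn $(p,\alpha)$ into any pair $(p',\alpha')$ of distinct colors of $D$.
\end{fact}

\begin{proof}
Let $\mu,\mu'\in D\cap M$ be distinct. Move $p$ to $\mu$, then to the current color of $yr$, and then to $\mu'$. The pair is now $(\mu',\mu)$. Finish with $\mu'\to p'$ if $\alpha'=\mu$, and with $\mu'\to\alpha'\to\mu\to p'$ otherwise.
\end{proof}

We call this \emph{sliding in $D$} to $(p',\alpha')$. It keeps $q$ in $L$, and it recolors no edge at $t$ and no edge whose color is outside $D$.

\medskip\noindent{\bf (1)}
Suppose that $r$ has a small neighbor $t$; then $t\ne x$. Choose distinct $\mu,\mu'\in M$ and then $q\in Z\setminus\{\mu,\mu'\}$. After at most one move, $q\in L$. Let $\beta$ now be the color of $rt$. Slide in $C\setminus\{q\}$ to $(\beta,\mu)$ if $\beta\ne q$, and to $(p',\mu)$ with $p'\in Z\setminus\{\beta,\mu\}$ if $\beta=q$. In both cases $L$ consists of $\beta$ and a color of $Z$, and the $(\beta,\mu)$-chain starting at $y$ is $yrt$. This contradicts Fact~\ref{link}.

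\medskip\noindent{\bf (2)}
If (2) fails, then $H$ has a path $yrst$ with $t\ne x$ and $d(t)\le3$. Now $|M|\ge4$ and $|Z|\ge4$, so there is a color $\lambda\in M\cap Z$. Let $\beta$ be the color of $st$. All moves below are safe, so $st$ keeps this color. Each set in which we slide omits at most two colors, so it contains two colors of $M$.

We first arrange that $\lambda\in L$ and that $rs$ has color $\lambda$. Bring $\lambda$ into $L$ by at most one move, and slide in $C\setminus\{\lambda\}$ to make $L=\{\beta,\lambda\}$. Let $\varepsilon$ now be the color of $rs$, so $\varepsilon\ne\beta$. Suppose that $\varepsilon\ne\lambda$. Choose
\[
q\in Z\setminus\{\beta,\lambda,\varepsilon\}\qquad\text{and}\qquad\mu\in M\setminus\{\lambda,\varepsilon,q\}.
\]
Slide in $C\setminus\{\lambda,\varepsilon\}$ to make $L=\{q,\lambda\}$. Then slide in $C\setminus\{q,\varepsilon\}$ to $(\mu,\lambda)$, and make the move $\mu\to\varepsilon$. If this move recolors $rs$ with $\mu$, slide in $C\setminus\{q,\mu\}$ to $(\beta,\lambda)$ and make the move $\beta\to\mu$. The chain of that last move avoids $t$, and hence avoids $s$, so $rs$ keeps the color $\mu$.

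In either case $yr$ now has color $\lambda$, and $L=\{p,q\}$ where $p$ is the color of $rs$. The chain of the move $p\to\lambda$ therefore begins with $yrs$. After this move, $\lambda\in L$ and $rs$ has color $\lambda$, as required.

Finally, slide in $C\setminus\{\lambda\}$ to $(p',\beta)$ with $p'\in Z\setminus\{\beta,\lambda\}$. The $(\lambda,\beta)$-chain starting at $y$ is now $yrst$, contrary to Fact~\ref{link}. \qed

\subsection{Proof of Lemma~\ref{fan}}

Take a coloring that gives the fan $F$. Let $A$ be the set of colors missed by $x$, so $|A|\ge3$. Let $T$ be the set of colors missed by vertices of $F$. Call the colors of $A\cup T$ \emph{active}. The other $k$ colors, which appear on the edges from $x$ to $N(x)\setminus F$, are \emph{inactive}. Each of the following operations leads to another coloring with fan $F$.
\begin{itemize}
\item \emph{Shift.} If $xy$ is uncolored and $y$ misses the color of $xz$, transfer that color from $xz$ to $xy$. Repeated shifts let us choose the uncolored edge among the edges from $x$ to $F$.
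\item \emph{Trade.} For $\alpha\in A$ and $\tau\in T$, switch the $(\alpha,\tau)$-chain starting at $x$. By Lemma~\ref{mf} it ends at the vertex of $F$ missing $\tau$, so $\alpha$ and $\tau$ exchange roles. Repeated trades let us permute the roles of the active colors arbitrarily.
\item \emph{Outside switch.} For $\alpha\in A$ and an inactive color $\gamma$, switch an $(\alpha,\gamma)$-chain that avoids $x$. No vertex of $F$ is an end of it. Note that $x$ is an end of its own chain. So if two other vertices each miss exactly one of $\alpha,\gamma$, an outside switch is possible at one of them.
\end{itemize}
Shifts and trades recolor no edge of inactive color, and they change no missing colors outside $F\cup\{x\}$.

\begin{claim}\label{A}
If an outer edge $zt$ has an active color, then $t$ misses no active color.
\end{claim}

\begin{proof}
Suppose that $zt$ has the active color $\beta$ and $t$ misses the active color $\mu$. Shift so that $xz$ is uncolored. If $\mu\in T$, trade it with a color of $A\setminus\{\beta\}$. If $\beta\in T$, next trade $\beta$ with $\mu$, and then trade $\mu$ with a color of $A\setminus\{\beta\}$. All these trades involve $\mu$, so their chains avoid $t$. Now $\beta,\mu\in A$. Thus $x,t$ is a multi-fan at $z$ whose two vertices both miss $\mu$, contrary to Lemma~\ref{mf}.
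\end{proof}

Call an outer edge $zt$ \emph{loose} if $t$ misses at least two active colors. By Claim~\ref{A}, a loose edge has an inactive color.

\begin{claim}\label{B}
Two outer edges $zt$ and $z't'$ with $t\ne t'$ have distinct inactive colors.
\end{claim}

\begin{proof}
Suppose instead that one of them has an active color, or that both have the same inactive color.

\smallskip\noindent\emph{Step 1: we may assume that $zt$ is loose.}
Suppose that neither edge is loose. Then $t$ and $t'$ each miss an inactive color. In fact they miss a common one, say $\delta$. Indeed, if one of the edges has an active color, then its small end misses all inactive colors by Claim~\ref{A}; and if both have the same inactive color, there is only one other.

By Claim~\ref{A}, each of $t,t'$ has at most one active color that it either misses or sees on its given outer edge. Choose $\alpha\in A$ different from these colors, and make an outside $(\alpha,\delta)$-switch at $t$ or $t'$. Both edges keep their colors, and the total number of active colors missed by $t$ and $t'$ grows. Repeat until one of the edges is loose.

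\smallskip\noindent\emph{Step 2: we may also assume that $z't'$ has an active color.}
The recoloring in this step is one used by Cao, Chen, Jiang, Liu and Lu \cite{CCJLL} in extending Woodall's lemma \cite{W}. Suppose that both edges have the inactive color $\gamma$. Then $t'$ misses an active color $\alpha$. Let $\tau,\mu$ be two active colors missed by $t$, with $\tau\ne\alpha$. By shifts and trades, arrange that $xz$ is uncolored, $z$ misses $\tau$, and $\alpha,\mu\in A$.

Recolor $zt$ with $\tau$, so that $z$ misses $\gamma$. Switch the $(\alpha,\gamma)$-chain from $x$ to $z$, which exists by Lemma~\ref{mf}. It avoids $t'$, so $z't'$ keeps the color $\gamma$. If $\alpha\ne\mu$, next switch the $(\alpha,\mu)$-chain from $x$ to $z$. Now $z$ and $t$ both miss $\mu$; recolor $zt$ with $\mu$.

The edges from $x$ to $F$ and the colors missed on $F$ are as they were before $zt$ was first recolored, so the fan is again $F$. But $x$ now misses $\gamma$, so $z't'$ has an active color. The edge $zt$ is still loose, because $t$ misses $\tau$ and $\gamma$.

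\smallskip\noindent\emph{Step 3.}
Let $\gamma$ denote the present color of $zt$. By Claim~\ref{A}, $t'$ sees every active color, and so it misses $\gamma$. By trades, put two of the colors missed by $t$ into $A$. One of them, say $\mu$, is not the color of $z't'$. Make an outside $(\mu,\gamma)$-switch at $t$ or $t'$. A switch at $t$ gives $zt$ the active color $\mu$, while $t$ still misses an active color. A switch at $t'$ makes $t'$ miss $\mu$, while $z't'$ keeps its active color. Both contradict Claim~\ref{A}.
\end{proof}

\noindent{\bf (1)}
If $k\le1$, every small vertex misses an active color, so by Claim~\ref{A} all outer edges have inactive colors. Edges of the same color have different ends, so by Claim~\ref{B} there are at most $k$ outer edges. Now let $k=2$, and suppose that two vertices of $F$ are incident with three outer edges. The small ends of these edges do not all coincide, so by Claim~\ref{B} all three edges have inactive colors. Two of them have the same color, and hence different small ends, contrary to Claim~\ref{B}.

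\medskip\noindent{\bf (2)}
The vertex $t$ misses at least $k+1$ colors, so it misses an active one. By Claim~\ref{A}, $zt$ has an inactive color $\gamma$. Hence $t$ misses at most $k-1$ inactive colors, and $zt$ is loose. By shifts and trades, arrange that $xz$ is uncolored and that $t$ misses both a color $\mu\in A$ and the color $\tau$ missed by $z$. Keep the name $T$ for the set of colors missed on $F$ at this point.

Recolor $zt$ with $\tau$, and let $F'$ be the fan at $x$ in the new coloring. For $\beta\in T$, the $(\mu,\beta)$-chain starting at $x$ still ends in $F$ if $\beta\ne\tau$. If $\beta=\tau$, it is extended by the edge $zt$ and ends at $t$.

Suppose that $F'$ meets $F\setminus\{z\}$, and let $w$ be the first such vertex of the new multi-fan. The color $\beta\in T$ of $xw$ is missed by an earlier vertex $v$. Since $z$ now misses only $\gamma$, we have $v\notin F$. By Lemma~\ref{mf} the $(\mu,\beta)$-chain starting at $x$ ends at $v$, so $v=t$. But $t$ and $x$ both miss $\mu$, contrary to Lemma~\ref{mf}. Hence $F\cap F'=\{z\}$. \qed

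\begin{thebibliography}{99}
\small

\bibitem{CC1} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs, \emph{J. Combin. Theory Ser. B} 147 (2021), 299--338.

\bibitem{CC2} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs II, \emph{J. Combin. Theory Ser. B} 145 (2020), 470--486.

\bibitem{CCJLL} Y. Cao, G. Chen, S. Jiang, H. Liu and F. Lu, Average degrees of edge-chromatic critical graphs, arXiv:1708.01279.

\bibitem{CCS} Y. Cao, G. Chen and S. Shan, $\Delta$-critical graphs with a vertex of degree 2, arXiv:2005.12909.

\bibitem{CLMZ} Y. Cao, R. Luo, Z. Miao and Y. Zhao, The average degree of edge chromatic critical graphs with maximum degree seven, arXiv:2301.02140.

\bibitem{CMSW} G. Chen, Y. Ma, Y. Su and S. Wang, A proof of the Average Degree Conjecture for edge-$\Delta$-critical multigraphs, arXiv:2612.36080.

\bibitem{FW} S. Fiorini and R. J. Wilson, \emph{Edge-Colourings of Graphs}, Pitman, 1977.

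\bibitem{J} I. T. Jakobsen, On critical graphs with chromatic index 4, \emph{Discrete Math.} 9 (1974), 265--276.

\bibitem{K} K. Kayathri, On the size of edge-chromatic critical graphs, \emph{Graphs Combin.} 10 (1994), 139--144.

\bibitem{LMZ} R. Luo, L. Miao and Y. Zhao, The size of edge chromatic critical graphs with maximum degree 6, \emph{J. Graph Theory} 60 (2009), 149--171.

\bibitem{SZ} D. P. Sanders and Y. Zhao, Planar graphs of maximum degree seven are class I, \emph{J. Combin. Theory Ser. B} 83 (2001), 201--212.

\bibitem{SZ2} D. P. Sanders and Y. Zhao, Coloring edges of graphs embedded in a surface of characteristic zero, \emph{J. Combin. Theory Ser. B} 87 (2003), 254--263.

\bibitem{SSTF} M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, \emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, 2012.

\bibitem{V65} V. G. Vizing, Critical graphs with a given chromatic class (in Russian), \emph{Diskret. Analiz} 5 (1965), 9--17.

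\bibitem{V68} V. G. Vizing, Some unsolved problems in graph theory (in Russian), \emph{Uspekhi Mat. Nauk} 23 (1968), 117--134.

\bibitem{W} D. R. Woodall, The average degree of an edge-chromatic critical graph II, \emph{J. Graph Theory} 56 (2007), 194--218.

\bibitem{Z} L. Zhang, Every planar graph with maximum degree 7 is of class 1, \emph{Graphs Combin.} 16 (2000), 467--495.

\bibitem{Two} \emph{Two lower bounds on the average degree of edge-chromatic critical graphs}, preprint, arXiv:2612.42530.

\end{thebibliography}

\end{document}
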